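\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Effective Kan fibrations via thin simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Berg and Faber introduced effective Kan fibrations. They proved constructively that these are local and closed under pushforward, and classically that they have the same underlying maps as Kan fibrations. We give a short, elementary proof of this theorem. We record a choice of horn fillers by the set of simplices which are chosen, and call these thin. The thin simplices of a pushforward then have a one-line description, whose correctness follows from a single lifting property. The same lifting property shows that our definition is equivalent to the original one by mould squares, so no result of the original work is assumed.
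\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main contribution and motivation}
In Voevodsky's model of homotopy type theory \cite{KL}, dependent types are Kan fibrations. The model has $\Pi$-types because Kan fibrations are closed under pushforward, and it has universes because being a Kan fibration is a local condition. Bezem, Coquand and Parmann \cite{BCP} showed that the first fact has no constructive proof. Gambino and Sattler \cite{GS} recovered it by equipping fibrations with uniform choices of lifts, but their structures are not local, as Sattler showed \cite[Appendix D]{BF}. Van den Berg and Faber found a notion which has both properties.

\begin{theorem}[van den Berg and Faber \cite{BF}]\label{main}
The following statements hold, the first three constructively.
\begin{enumerate}
\item If $f\colon Y\to X$ and $g\colon Z\to Y$ are effective Kan fibrations, then so is the pushforward $\Pi_f g$.
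\item Effective Kan fibration structures are local. Consequently there is a universal small effective Kan fibration.
\item An effective Kan fibration has the right lifting property against horn inclusions.
\item Assuming excluded middle and choice, every map with this lifting property admits the structure of an effective Kan fibration.
\end{enumerate}
\end{theorem}

The original proof occupies most of a monograph. It builds two algebraic weak factorisation systems, one from a dominance and one from a Moore path functor, and combines them into a triple category of \emph{mould squares}. It proves (1) in that setting and verifies the axioms for Moore paths in simplicial sets. To obtain (2) and (4), it reduces lifts against mould squares to horn fillers in several stages.

We prove all four statements directly from horn fillers. The proof of (1) consists of Lemma~\ref{box}, Proposition~\ref{lift}, Lemma~\ref{frob} and Theorem~\ref{pi}, and uses only elementary properties of monotone maps between finite ordinals. Mould squares appear only in Section~\ref{sec:mould}, where we prove that our structures are exactly those of \cite{BF}. Our subject is Theorem~\ref{main}; we do not reprove the axiomatic version of (1) for other categories with Moore paths.

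\subsection{Related work}
The description of effective Kan fibrations by horn fillers compatible with degeneracies is due to van den Berg and Faber \cite[\S12]{BF}. Van den Berg and Geerligs \cite{BGe} take a form of it as their definition, using a formulation of the compatibility condition suggested by Diephuis. For closure under pushforward they refer to \cite{BF}, and we know of no other proof of that result. Presenting fillers as a class of thin simplices goes back to Dakin's $T$-complexes \cite{Da}, whose axioms differ from ours.

The argument closest to ours is that of Moss \cite{Mo}. Using excluded middle, he pairs off nondegenerate simplices to show that the pullback of a horn inclusion along a Kan fibration is built by attaching horns. He deduces that horn fillers for $f$ and $g$ yield horn fillers for $\Pi_f g$. Our \emph{flows} are a variant of his pairings which involves all simplices, degenerate or not, and Example~\ref{simplex} follows his way of pairing simplices. Flows can also be seen as the hyperdeformation retracts of \cite{BF} with only the first step of each path remembered.

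The idea of transporting a deformation along $f$ is common to the Frobenius arguments of \cite{BGa,GS,BF}. Barton \cite{Ba} gives a short diagrammatic argument of this kind for fibrations defined by a lifting property; it does not produce fillers compatible with degeneracies. The proof of (4) by preferring degenerate fillers is that of \cite{BF}, and the universe is that of Hofmann and Streicher \cite{HS}.

\subsection{Fillers as thin simplices}
Here is the idea behind (1). To fill a horn $\Lambda^n_a$ in $\Pi_f g$, we must extend a section of $g$ from the part of $Y$ over the horn to the part over $\Delta^n$. Fix a vertex $b$ next to $a$. Given a simplex of $Y$ over $\Delta^n$, the fillers of $f$ move its vertices over $b$ to vertices over $a$, one at a time. Each move sweeps out a simplex of one dimension higher, which we call a step. We end over the face opposite $b$, where the section is known, and we return along the steps using the fillers of $g$.

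The resulting section is \emph{characterised} by sending the steps over the interior of $\Delta^n$ to thin simplices. We take this as the definition of thinness in $\Pi_f g$. Compatibility with degeneracies then comes down to the fact that surjections compose.

\subsection{Summary of contents}
Section~\ref{sec:prelim} defines thin structures, and Section~\ref{sec:flows} proves the lifting property for flows. Section~\ref{sec:pi} deduces (1), and Section~\ref{sec:local} proves (2) and (4). Section~\ref{sec:mould} contains the comparison with mould squares. An appendix supplies a lemma needed for (4). Apart from Theorem~\ref{classical}, everything is constructive and can be read in $\mathbf{CZF}$. In particular, we never decide whether a simplex is degenerate or thin.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators and arrows}
An \emph{operator} is a monotone map $\beta\colon[k]\to[n]$. Operators act on simplices from the right, and we identify $n$-simplices with maps out of $\Delta^n$. The injection $d_c$ omits $c$, and the surjection $s_i$ identifies $i$ and $i+1$.

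A subcomplex is \emph{decidable} if membership in it is decidable in each dimension. Whether an operator lies in a subcomplex of $\Delta^n$ depends only on its image. So we may describe a decidable subcomplex of $\Delta^n$ by its \emph{faces}, which are inhabited decidable subsets of $[n]$. The horn $\Lambda^n_a$ consists of the operators which omit some $c\neq a$.

An \emph{arrow} of $[n]$ is an ordered pair $e=(a,b)$ of elements with $|a-b|=1$. Its \emph{reverse} is $\bar e=(b,a)$. An operator $\beta\colon[k]\to[n]$ \emph{covers} $e$ if its image contains both $a$ and $b$. In that case $\beta^{-1}(a)$ and $\beta^{-1}(b)$ are adjacent intervals, so $[k]$ has exactly one arrow
\[
\beta^*e=(a',b')\qquad\text{with}\qquad \beta(a')=a,\quad \beta(b')=b .
\]
If moreover $\gamma$ covers $\beta^*e$, then $\beta\gamma$ covers $e$ and $(\beta\gamma)^*e=\gamma^*\beta^*e$. A surjection covers every arrow.

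\subsection{Thin structures}

\begin{definition}\label{thin}
A \emph{thin structure} on $p\colon Y\to X$ specifies, for every $n\geq 1$ and every arrow $e=(a,b)$ of $[n]$, a subset of $Y_n$, whose elements are called \emph{$e$-thin}, such that:
\begin{itemize}
\item[(T1)] every lifting problem of $\Lambda^n_a\subseteq\Delta^n$ against $p$ has exactly one $e$-thin solution;
\item[(T2)] if $y$ is $e$-thin and $\sigma$ is a surjective operator, then $y\sigma$ is $\sigma^*e$-thin.
\end{itemize}
An \emph{effective Kan fibration} is a map equipped with a thin structure.
\end{definition}

Theorem~\ref{compare} will show that this is the notion of \cite{BF}. Subsets satisfying (T1) amount to a function which selects fillers, with two selections for each inner horn. Part (3) of Theorem~\ref{main} is contained in (T1).

A pullback of $p$ inherits a thin structure, in which a simplex is thin when its image in $Y$ is. Thus thin structures form a presheaf on the category of maps and pullback squares, that is, a \emph{notion of fibred structure} in the terminology of \cite{BF}.

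\begin{lemma}\label{box}
Let $p$ be an effective Kan fibration and $e=(a,b)$ an arrow of $[n]$. Let $K\subseteq\Delta^n$ be a decidable subcomplex which contains the face opposite $b$, and which contains $F\cup\{a\}$ whenever it contains $F$. Then every lifting problem of $K\subseteq\Delta^n$ against $p$ has exactly one solution $u$ such that $u\beta$ is $\beta^*e$-thin for all $\beta\notin K$ covering $e$.
\end{lemma}

\begin{proof}
The faces missing from $K$ come in pairs $F\setminus\{a\}$, $F$ with $a,b\in F$. Adjoin these faces $F$ to $K$ one at a time, in order of size. When we reach $F$, each $F\setminus\{c\}$ with $c\neq a$ is present, because it is smaller than $F$ and contains $a$. The face $F\setminus\{a\}$ is absent, because it is not in $K$ and an earlier adjoined face containing it would contain $F$. So we are attaching a simplex along its horn at $a$, and by (T1) there is exactly one extension which is thin on $F$.

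This gives a unique solution satisfying the condition for injective $\beta$. An arbitrary $\beta$ is a surjection followed by an injection with the same image as $\beta$, so the condition for $\beta$ follows by (T2).
\end{proof}

\section{Flows}\label{sec:flows}

\begin{definition}
A \emph{flow} on a simplicial set $B$ consists of a \emph{length} $\ell(y)\in\mathbb N$ for each simplex $y$, and a set of \emph{steps}. A step is a pair $(z,e)$ with $z\in B_n$ and $e=(a,b)$ an arrow of $[n]$; its \emph{source} is $zd_a$ and its \emph{target} is $zd_b$. We require:
\begin{itemize}
\item[(F1)] if $(z,e)$ is a step and $\beta$ covers $e$, then $(z\beta,\beta^*e)$ is a step;
\item[(F2)] the target of a step has smaller length than its source;
\item[(F3)] every simplex of positive length is the source of exactly one step.
\end{itemize}
A subcomplex $C\subseteq B$ is \emph{admissible} if it is decidable, contains all simplices of length $0$, and contains $z$ whenever it contains the source of a step $(z,e)$.
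\end{definition}

\begin{example}\label{simplex}
An arrow $e=(a,b)$ of $[n]$ determines a flow on $\Delta^n$. The length of $\beta$ is the size of $\beta^{-1}(b)$, and the steps are the pairs $(\alpha,\alpha^*e)$ with $\alpha$ covering $e$. To check the axioms, think of an operator as its sorted list of values. The source of $\alpha$ is obtained by deleting one $a$, and its target by deleting one $b$. So if $\beta$ has positive length, the unique step with source $\beta$ is given by the operator $\beta^+$ obtained by inserting one more $a$.

The horn $\Lambda^n_a$ is admissible. The steps outside it are those for which $\alpha$ is surjective.
\end{example}

\begin{proposition}\label{lift}
Let $p\colon Y\to X$ be an effective Kan fibration, and let $C$ be an admissible subcomplex of a simplicial set $B$ with a flow. Then every lifting problem of $C\subseteq B$ against $p$ has exactly one solution $L\colon B\to Y$ such that $L(z)$ is $e$-thin for every step $(z,e)$ with $z\notin C$.
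\end{proposition}

\begin{proof}
Let the problem be given by $h\colon C\to Y$ and $x\colon B\to X$. For a step $(z,e)$ with $z\in B_n$ and $e=(a,b)$, let $K\subseteq\Delta^n$ be the union of $z^{-1}(C)$ and the face opposite $b$. This satisfies the hypotheses of Lemma~\ref{box}. Indeed, let $F\in K$ with $a\notin F$. If $b\notin F$, then $F\cup\{a\}$ lies in the face opposite $b$. If $b\in F$, then the restriction of $z$ to $F$ lies in $C$, and by (F1) it is the source of the step obtained by restricting $z$ to $F\cup\{a\}$. So this restriction lies in $C$ too.

\emph{Construction.} By recursion on $\ell(y)$ we define a simplex $L(y)$ over $x(y)$ such that
\begin{equation}\label{inv}
L(y)\beta=h(y\beta)\quad\text{whenever } y\beta\in C .
\end{equation}
If $\ell(y)=0$, put $L(y)=h(y)$. Otherwise let $(z,e)$ be the step with source $y$, and let $t$ be its target. By \eqref{inv} for $t$, the simplex $L(t)$ and the map $hz$ glue to a map $K\to Y$. So Lemma~\ref{box} yields a unique simplex $u=u(z,e)$ over $x(z)$ such that
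\begin{itemize}
\item[(a)] $ud_b=L(t)$;
\item[(b)] $u\beta=h(z\beta)$ whenever $z\beta\in C$;
\item[(c)] $u\beta$ is $\beta^*e$-thin whenever $\beta$ covers $e$ and $z\beta\notin C$.
\end{itemize}
Put $L(y)=ud_a$. Then \eqref{inv} follows from (b). Taking $\beta=1$ in \eqref{inv} shows that $L$ extends $h$.

\emph{Naturality.} We show by induction on $\ell(y)$ that $L(y\beta)=L(y)\beta$ for all $\beta$. For length $0$ this is \eqref{inv}. For positive length, with $z$, $e$, $t$ and $u$ as above, we prove the stronger statement
\begin{equation}\label{nat}
L(z\beta)=u\beta\quad\text{for all }\beta
\end{equation}
by an inner induction on the size of $\beta^{-1}(b)$.

If $\beta$ omits $b$, write $\beta=d_b\gamma$. Then $L(z\beta)=L(t\gamma)=L(t)\gamma=u\beta$ by the outer induction hypothesis and (a).

Otherwise take $\beta^+$ as in Example~\ref{simplex}, and let $e'=(a',b')=(\beta^+)^*e$. By (F1), $(z\beta^+,e')$ is the step with source $z\beta$. The simplex $u\beta^+$ satisfies (a)--(c) for this step. It inherits (b) and (c) from $u$, and (a) is the inner induction hypothesis for $\beta^+d_{b'}$, which takes the value $b$ one time fewer than $\beta$. Hence $u\beta^+=u(z\beta^+,e')$. Applying $d_{a'}$ gives $u\beta=L(z\beta)$, which proves \eqref{nat}.

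So $L$ is a simplicial map. Taking $\beta=1$ in \eqref{nat} and (c) shows that it has the required thinness property.

\emph{Uniqueness.} Another such solution $L'$ agrees with $L$ on simplices of length $0$. Suppose it agrees with $L$ on the target of a step $(z,e)$. Then $L'(z)$ satisfies (a)--(c), the last by (F1). So $L'(z)=u(z,e)$, and $L'$ agrees with $L$ on the source. By induction on length, $L'=L$.
\end{proof}

\section{The Frobenius construction and $\Pi$-types}\label{sec:pi}

In an effective Kan fibration, call a simplex $z$ \emph{$e$-straight} if $z\beta$ is $\beta^*e$-thin for every $\beta$ covering $e$. For such $z$ and $\beta$, the simplex $z\beta$ is again $\beta^*e$-straight. Straight simplices allow us to pull back flows.

\begin{lemma}\label{frob}
Let $f\colon Y\to X$ be an effective Kan fibration, and suppose $X$ has a flow. Then $Y$ has a flow in which $\ell(y)=\ell(fy)$, and in which $(z,e)$ is a step when $(fz,e)$ is a step and $z$ is $\bar e$-straight. Preimages of admissible subcomplexes are admissible.
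\end{lemma}

\begin{proof}
Everything except (F3) is immediate. Let $\ell(y)>0$, and let $(x,e)$ be the step with source $fy$, where $e=(a,b)$. A step with source $y$ is the same as an $\bar e$-straight simplex $z$ over $x$ with $zd_a=y$. There is exactly one of these, by Lemma~\ref{box} applied to the arrow $\bar e$, with $K$ the face opposite $a$.
\end{proof}

Now let $f\colon Y\to X$ and $g\colon Z\to Y$ be maps. For $x\in X_n$, let $Y_x=\Delta^n\times_XY$; its simplices are the pairs $(\alpha,y)$ with $fy=x\alpha$. An $n$-simplex of the domain of $\Pi_fg$ is a pair $(x,w)$, where $x\in X_n$ and $w\colon Y_x\to Z$ is a map over $Y$. An operator $\tau$ sends it to $(x\tau,w')$, where $w'(\alpha,y)=w(\tau\alpha,y)$.

\begin{theorem}\label{pi}
If $f$ and $g$ are effective Kan fibrations, then so is $\Pi_fg$. A simplex $(x,w)$ is declared to be $e$-thin when
\[
w(\alpha,y)\text{ is $\alpha^*e$-thin whenever $\alpha$ is surjective and $y$ is $\alpha^*\bar e$-straight.}
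\]
\end{theorem}

\begin{proof}
Axiom (T2) holds because, for surjections $\tau$ and $\alpha$, the composite $\tau\alpha$ is surjective and $(\tau\alpha)^*e=\alpha^*\tau^*e$, and likewise for $\bar e$.

For (T1), fix $x\in X_n$ and $e=(a,b)$, and let $C\subseteq Y_x$ be the preimage of $\Lambda^n_a$. By adjunction, a lifting problem of the horn against $\Pi_fg$ over $x$ is a lifting problem of $C\subseteq Y_x$ against $g$ over the projection $Y_x\to Y$, and their solutions correspond.

The map $Y_x\to\Delta^n$ is a pullback of $f$. So Example~\ref{simplex} and Lemma~\ref{frob} give a flow on $Y_x$ for which $C$ is admissible. Its steps outside $C$ are the pairs $((\alpha,y),\alpha^*e)$ with $\alpha$ surjective and $y$ an $\alpha^*\bar e$-straight simplex. Thus Proposition~\ref{lift} says precisely that there is exactly one $e$-thin solution.
\end{proof}

This proves part (1) of Theorem~\ref{main}. The formula for thin simplices shows that $\Pi_f$ takes maps over $Y$ which preserve thin simplices to maps over $X$ which do so. It also shows that the structure on $\Pi_fg$ commutes with base change in $X$.

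\begin{remark}
Two further statements of \cite{BF} follow from the same proof. First, keeping only the arrows with $a>b$, or only those with $a<b$, defines effective right or left fibrations. Since the proof uses $e$ for $g$ and $\bar e$ for $f$, the pushforward of an effective right fibration along an effective left fibration is an effective right fibration.

Secondly, the proof uses only two properties of the straight simplices of $f$: stability under covering operators, and the unique lifts in Lemma~\ref{frob}. For any map $A\to1$, the simplices which are degenerate along the given arrow have both properties. So if $E\to 1$ is an effective Kan fibration, then so is $E^A\to1$ for every $A$.
\end{remark}

\section{Local character and classical correctness}\label{sec:local}

\begin{theorem}\label{local}
Thin structures are local. That is, let $(p_i\colon Y_i\to X_i)$ be a small diagram of maps and pullback squares, with a cocone of pullback squares to $p\colon Y\to X$ such that $X=\operatorname{colim}X_i$. Then every compatible family of thin structures on the $p_i$ is pulled back from exactly one thin structure on $p$.
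\end{theorem}

\begin{proof}
Each $x\in X_n$ is the image of a simplex $x_i$ of some $X_i$, and the fibre of $p$ over $x$ is identified with that of $p_i$ over $x_i$. This forces the choice of the thin simplices over $x$. Any two representatives of $x$ are joined by a zigzag in the diagram, so by compatibility they force the same choice. Lifting problems over $x$ correspond to lifting problems over $x_i$, which gives (T1). Since $x_i\sigma$ represents $x\sigma$, we also have (T2).
\end{proof}

Fix a set $\mathcal V$ of sets, to be called small. A \emph{small family} over $X$ is a $\mathcal V$-valued presheaf on the category of simplices of $X$. It has a total space, which maps to $X$. Reindexing of small families is strictly functorial and induces pullbacks of total spaces. A \emph{small effective Kan fibration} is a small family with a thin structure on the map from its total space.

\begin{corollary}
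There is a small effective Kan fibration $E\to U$ from which every small effective Kan fibration is obtained by reindexing along a unique map.
\end{corollary}

\begin{proof}
Let $U_n$ be the set of small effective Kan fibrations over $\Delta^n$, with operators acting by reindexing. A map $X\to U$ amounts to a small family over $X$ together with compatible thin structures over all simplices of $X$. As $X$ is the colimit of its simplices, Theorem~\ref{local} identifies these data with small effective Kan fibrations over $X$, naturally in $X$. Take $E\to U$ to correspond to the identity of $U$.
\end{proof}

\begin{theorem}\label{classical}
Assuming excluded middle and choice, every Kan fibration admits a thin structure.
\end{theorem}

\begin{proof}
By Lemma~\ref{degenerate}, a horn lifting problem has at most one degenerate solution. Select this solution if it exists, and any solution otherwise. Call a simplex $(a,b)$-thin if it is selected for a problem on $\Lambda^n_a$. Then (T1) holds by construction. Every degenerate simplex is thin for every arrow, so (T2) holds as well.
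\end{proof}

\section{Mould squares}\label{sec:mould}

We have now proved Theorem~\ref{main} for the structures of Definition~\ref{thin}. It remains to identify them with those defined in \cite[\S6]{BF}. We take only definitions from that source.

\subsection{The original definition}
An $n$-dimensional \emph{traversal} is a finite word $\theta$ in letters $(i,\varepsilon)\in[n]\times\{+,-\}$. For an operator $\beta$, the word $\theta\cdot\beta$ is obtained by replacing each $(i,\varepsilon)$ with the letters $(k,\varepsilon)$ for $k\in\beta^{-1}(i)$, in decreasing order if $\varepsilon=+$ and in increasing order if $\varepsilon=-$. A \emph{position} in $\theta$ is a number $q$ between $0$ and the length of $\theta$. The position $q\cdot\beta$ is the number of letters of $\theta\cdot\beta$ which come from the first $q$ letters of $\theta$.

The Moore path functor $M$ of \cite{BGa}, as presented in \cite[\S9]{BF}, is the polynomial functor of the map which forgets the position from a traversal with a position. The maps $s,t\colon MB\to B$ evaluate a path at its first and last positions, and $\Gamma\colon MB\to MMB$ sends a path to the path of its final segments. A \emph{hyperdeformation retract} (HDR) is an inclusion $A\subseteq B$ with a retraction $j$ and a map $H\colon B\to MB$ such that $sH=1$, $tH=j$ and $MH\circ H=\Gamma\circ H$.

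Written out, $H$ assigns to each simplex $y$ a traversal $\theta(y)$, of length $\ell(y)$ say, and a simplex $y|q$ for each position $q$. These satisfy:
\begin{itemize}
\item[(H1)] $\theta(y\beta)=\theta(y)\cdot\beta$ and $(y|q)\beta=(y\beta)|(q\cdot\beta)$;
\item[(H2)] $y|0=y$, the word $\theta(y|q)$ is $\theta(y)$ without its first $q$ letters, and $(y|q)|r=y|(q+r)$.
\end{itemize}
The remaining data are determined: $A$ consists of the simplices of length $0$, and $j(y)=y|\ell(y)$. A \emph{morphism of HDRs} is a simplicial map preserving $\theta$ and all operations $|q$. The \emph{composite} of HDRs $A\subseteq B$ and $B\subseteq D$ concatenates paths: a simplex first follows its path into $B$, and then the path of the resulting simplex into $A$.

A \emph{mould square} is given by an HDR $A\subseteq B$ and a decidable subcomplex $A'\subseteq A$. Its fourth corner is $B'=j^{-1}(A')$, and we denote it by $(A\subseteq B;A')$. A lifting problem against it is a lifting problem against $A\cup B'\subseteq B$.

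A \emph{mould structure} on $p\colon Y\to X$ selects a solution to every such problem, subject to three conditions. To state them, call $L\colon B\to Y$ \emph{chosen} for a mould square if it is the selected solution of the problem which it solves.
\begin{itemize}
\item[(P)] If $L$ is chosen for $(A\subseteq B;A')$ and $\pi$ is a morphism of HDRs from $A_1\subseteq B_1$ to $A\subseteq B$, then $L\pi$ is chosen for $(A_1\subseteq B_1;A_1\cap\pi^{-1}A')$.
\item[(H)] If $A\subseteq D$ is the composite of $A\subseteq B$ and $B\subseteq D$, and $L$ is chosen for $(A\subseteq D;A')$, then the restriction of $L$ is chosen for $(A\subseteq B;A')$, and $L$ is chosen for $(B\subseteq D;B')$.
\item[(V)] If $A''\subseteq A'\subseteq A$ are decidable and $L$ is chosen for $(A\subseteq B;A'')$, then the restriction of $L$ is chosen for $(A'\subseteq B';A'')$, and $L$ is chosen for $(A\subseteq B;A')$.
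\end{itemize}
These are the perpendicular, horizontal and vertical conditions of \cite{BF}; the last two say that lifting at once agrees with lifting in two stages. An effective Kan fibration in the sense of \cite{BF} is a map with a mould structure.

\subsection{The comparison}

\begin{lemma}\label{hdr}
Every HDR $A\subseteq B$ has a flow with length function $\ell$, whose steps are as follows. If $\theta(y)$ begins with $(i,\varepsilon)$, the step with source $y$ is $((ys_i)|1,e)$, where $e=(i+1,i)$ if $\varepsilon=+$ and $e=(i,i+1)$ if $\varepsilon=-$. Its target is $y|1$.
\end{lemma}

\begin{proof}
Write $z=(ys_i)|1$ and $e=(a,b)$. For either sign, $\theta(ys_i)$ begins with $(a,\varepsilon)(b,\varepsilon)$. So (H1) gives $zd_a=y|0=y$ and $zd_b=y|1$, which proves (F2) and (F3).

For (F1), let $\beta$ cover $e$. Put $(a',b')=\beta^*e$ and $i'=\min(a',b')$, and let $r$ be the size of $\beta^{-1}(a)$, so that $z\beta=(ys_i\beta)|r$. Since $s_i\beta$ identifies $a'$ and $b'$, we have $ys_i\beta=vs_{i'}$ with $v=ys_i\beta d_{a'}$. The word $\theta(ys_i\beta)$ begins with $r$ letters labelled by the elements of $\beta^{-1}(a)$, the last being $(a',\varepsilon)$, and continues with $(b',\varepsilon)$. Hence $\theta(v)$ begins with $r-1$ letters not labelled $i'$, and continues with $(i',\varepsilon)$.

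Put $y'=v|(r-1)$. Then $\theta(y')$ begins with $(i',\varepsilon)$, and $y's_{i'}=(vs_{i'})|(r-1)$ by (H1). Therefore $(y's_{i'})|1=(ys_i\beta)|r=z\beta$, and $(z\beta,\beta^*e)$ is the step with source $y'$.
\end{proof}

\begin{example}\label{horn}
Let $e=(a,b)$ be an arrow of $[n]$, let $i=\min(a,b)$, and let $\varepsilon$ be the sign of $a-b$. The face $d_b\colon\Delta^{n-1}\subseteq\Delta^n$ is an HDR with retraction $s_i$. Here $\theta(\beta)=(b,\varepsilon)\cdot\beta$, and $\beta|q$ is obtained from $\beta$ by changing $q$ of its values $b$ into $a$. The associated flow is that of Example~\ref{simplex}. The mould square $(\Delta^{n-1}\subseteq\Delta^n;\partial\Delta^{n-1})$ is the \emph{horn square} of $e$. For this square $A\cup B'=\Lambda^n_a$.
\end{example}

\begin{theorem}\label{compare}
Thin structures on a map correspond bijectively to mould structures. A commutative square preserves thin simplices if and only if it preserves chosen lifts. In particular, the two notions of fibred structure are isomorphic.
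\end{theorem}

\begin{proof}
\emph{From thin structures to mould structures.} Consider a mould square $(A\subseteq B;A')$. A step $z=(ys_i)|1$ never lies in $A$. It satisfies $j(z)=j(y)s_i$, so it lies in $B'$ if and only if its source does, if and only if its target does. Thus $A\cup B'$ is admissible. By Proposition~\ref{lift} we may select solutions by the rule
\begin{equation}\label{rule}
L\text{ is chosen}\iff L(z)\text{ is $e$-thin for every step $(z,e)$ with $z\notin B'$.}
\end{equation}
Condition (P) holds because morphisms of HDRs preserve steps and commute with $j$. Condition (H) holds because the steps of a composite are the steps of its two factors. Condition (V) is immediate from \eqref{rule}.

\emph{From mould structures to thin structures.} Call a simplex $e$-thin if it is chosen for the horn square of $e$. Then (T1) holds. We claim that the implication from left to right in \eqref{rule} holds too.

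Let $L$ be chosen for $(A\subseteq B;A')$, and let $(z,e)$ be a step with $z\in B_n$ outside $B'$. Let $t$ be its target, and use the notation of Example~\ref{horn}. Form $D$ by gluing $\Delta^n$ to $B$ along $d_b$ and $t$, with canonical map $\iota\colon\Delta^n\to D$. The simplices of $D$ are those of $B$ together with the $\iota\beta$ for which $\beta$ takes the value $b$. So the formulas of Example~\ref{horn} make $B\subseteq D$ an HDR, and make $\iota$ a morphism of HDRs.

The map $\pi=[1,z]\colon D\to B$ is a morphism from the composite HDR $A\subseteq D$ to $A\subseteq B$. Indeed, $\theta(z)$ is $(b,\varepsilon)$ followed by $\theta(ts_i)$, so $\pi$ preserves traversals. By (H2) it then suffices to show that $\pi$ preserves $|1$. This is clear on $B$. If $\beta$ takes the value $b$, then $(z\beta)|1$ is the target of the step $z\beta^+$, which is $z(\beta|1)$, as required.

Now $L\pi$ is chosen for $(A\subseteq D;A')$ by (P), and hence for $(B\subseteq D;B')$ by (H). By (P) again, $L(z)=L\pi\iota$ is chosen for $(\Delta^{n-1}\subseteq\Delta^n;t^{-1}B')$. Since $t\notin B'$, we have $t^{-1}B'\subseteq\partial\Delta^{n-1}$. So by (V), $L(z)$ is chosen for the horn square of $e$. This proves the claim.

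Applying the claim to a horn square and a step $(\sigma,\sigma^*e)$ with $\sigma$ surjective gives (T2).

\emph{The constructions are inverse.} Starting from a mould structure, the claim and the uniqueness in Proposition~\ref{lift} show that \eqref{rule} recovers the selected solutions. Starting from a thin structure, \eqref{rule} makes $u$ chosen for the horn square of $e$ exactly when $u\sigma$ is $\sigma^*e$-thin for all surjections $\sigma$. By (T2), this means that $u$ is $e$-thin.

Finally, a square which preserves thin simplices preserves chosen lifts by \eqref{rule}. The converse follows by considering horn squares.
\end{proof}

\section{Conclusion}

Theorems~\ref{pi}, \ref{local} and~\ref{classical}, together with (T1) and Theorem~\ref{compare}, establish Theorem~\ref{main} for effective Kan fibrations as originally defined. Both the pushforward theorem and the comparison rest on Proposition~\ref{lift}. Because that proposition determines lifts uniquely, the compatibility conditions between lifts reduce to checking that certain maps send steps to steps. Our argument does not settle the question, raised in \cite{BF}, of whether effective Kan fibrations are constructively closed under retracts.

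\appendix

\section{Degenerate solutions of a horn problem}

The following lemma appears in \cite[Appendix C]{BF}, with a proof by absolute pushouts suggested by Sattler. We give a direct calculation.

\begin{lemma}\label{degenerate}
Two degenerate $n$-simplices $u$ and $v$ which agree on $\Lambda^n_a$ are equal.
\end{lemma}

\begin{proof}
For $c\neq a$, let $r_c\colon[n]\to[n]$ move $c$ one place towards $a$ and fix all other elements. This operator omits $c$, so $ur_c=vr_c$.

Write $u=u's_i$, and let $c$ be whichever of $i$ and $i+1$ is further from $a$. Then $s_ir_c=s_i$, so $u=ur_c=vr_c$. In the same way $v=ur_{c'}$ for some $c'\neq a$. It follows that $u=u\omega$ for $\omega=(r_{c'}r_c)^2$. The operator $\omega$ moves each element towards $a$ until it lies outside $\{c,c'\}$, so $\omega r_{c'}=\omega$. Therefore
\[
v=ur_{c'}=u\omega r_{c'}=u\omega=u. \qedhere
\]
\end{proof}

\end{document}
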